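# A short proof of the Pillay–Tanović dichotomy and the ℵ₂ theorem for quasiminimal structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pillay and Tanović proved that a regular-like type over an arbitrary model either gives a homogeneous pregeometry and a generically stable, strongly regular global type, or has definably ordered Morley sequences. They deduced that a quasiminimal structure of cardinality at least $\aleph_2$ is a homogeneous pregeometry over countably many parameters. We prove these results, and the other two announced in their abstract, from three short lemmas. Only basic model theory and the Steinitz exchange lemma are assumed.

One clause of their dichotomy, specifying the parameters over which the type is definable, is false. In a separate final section we give a counterexample and show that three independent points always suffice as parameters.

## 1. Introduction

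### Definitions

The definitions are those of [PT]. Let $N$ be an $L$-structure and $\mathfrak M\succ N$ a monster model. A parameter set is *bounded* if its cardinality is below the saturation of $\mathfrak M$. When $N$ is itself a monster model, we take $\mathfrak M$ larger. Juxtaposition denotes union.

Fix $p\in S_1(N)$. A definable subset of $N$ is *large* if it belongs to $p$, and *small* otherwise. For $X\subseteq N$ put
$$\mathrm{cl}(X)=\{a\in N: a\not\models p|X\},\qquad \mathrm{Cl}(X)=X\cup \mathrm{cl}(X)\cup \mathrm{cl}(\mathrm{cl}(X))\cup\cdots .$$
Thus $\mathrm{cl}(X)$ is the union of the small $X$-definable sets. Write $\mathrm{cl}^A(X)=\mathrm{cl}(AX)$ and $\mathrm{Cl}^A(X)=\mathrm{Cl}(AX)$. We add a subscript, as in $\mathrm{cl}_q$, to indicate the type.

- The type $p$ *does not split over* $A$ if, for each formula $\varphi$ over $A$, the largeness of $\varphi(x,\bar b)$ for $\bar b$ in $N$ depends only on $\mathrm{tp}(\bar b/A)$. It is *based on* $A$ if, in addition, $\mathrm{Cl}(AF)\ne N$ for every finite $F$.
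- A sequence $(a_i)$ in $N$ is *free over* $C$ if $a_i\models p|Ca_{<i}$ for all $i$. For a $C$-invariant global type, these are its *Morley sequences* over $C$.
- A *closure operator* is extensive, monotone, of finite character and transitive (idempotent). It is a *pregeometry* if it also satisfies exchange. A pregeometry on a structure is *homogeneous* if it is infinite-dimensional and, for every finite $B$, the complement of the closure of $B$ is the set of realizations of a complete type over $B$.

A non-algebraic global type $q\in S_1(\mathfrak M)$ is called

- *generically stable* if, for some bounded $B$, it is $B$-invariant and every formula over $\mathfrak M$ holds of finitely or cofinitely many terms of every Morley sequence over $B$, of any ordinal length;
- *strongly regular* if, for some bounded $B$, it is $B$-invariant and $q|C\vdash q|Cb$ whenever $C\supseteq B$ and $b\not\models q|C$. This is "$(q,x=x)$ is strongly regular" in [PT].

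In both definitions the witness $B$ can be enlarged. If $p$ is definable, its defining formulas determine a global type, its unique global *heir*.

An uncountable structure in a countable language is *quasiminimal* if each definable subset is countable or co-countable. Its *generic type* consists of the co-countable definable sets.

### The results

Numbers in references to [PT] follow the version of 19 September 2010.

**Theorem A** (the dichotomy; [PT, Theorems 4 and 7]). *Suppose $p$ is based on $A$. Then $\mathrm{cl}^A$ is a closure operator, and exactly one of the following holds.*

1. *Every free sequence over $A$ is totally indiscernible over $A$. In this case $(N,\mathrm{cl}^A)$, with constants for $A$, is a homogeneous pregeometry. The type $p$ is definable over any infinite sequence that is free over $A$, and its heir is generically stable and strongly regular.*
2. *Some free sequence over $A$ is not totally indiscernible over $A$. In this case there are a finite extension $C$ of $A$ and a $C$-definable partial order on $N$ in which every free sequence over $C$ is strictly increasing.*

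**Corollary B** ([PT, Corollary 2]). *Let $M$ be quasiminimal, with $|M|\ge\aleph_2$ and generic type $p$. Then $p$ is definable over, and based on, a countable set. Alternative 1 holds for every set on which $p$ is based.*

**Corollary C** ([PT, abstract and Theorem 3]).

1. *If a global type $q$ is generically stable, strongly regular and invariant over a bounded set $A$, then $(\mathfrak M,\mathrm{cl}^A_q)$, with constants for $A$, is a homogeneous pregeometry.*
2. *Every homogeneous pregeometry on a model $M$ is the restriction of $\mathrm{cl}_q$ for a unique $M$-invariant, generically stable, strongly regular global type $q$.*

**Corollary D** ([PT, Proposition 7.3(ii) and Corollary 3]). *Suppose $\mathrm{Cl}(F)\neq N$ for all finite $F$, as holds for the generic type of any quasiminimal structure. Then $p$ is locally strongly regular: it is non-isolated, and it has a unique extension to $N\bar b$ whenever no coordinate of the tuple $\bar b$ from $\mathfrak M$ realizes $p$.*

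**A necessary correction.** In alternative 1, [PT] asserts that $p$ is definable *over $A$*. Correspondingly, it asserts in Corollary C(2) that $q$ is *$\emptyset$-invariant*. These two assertions are false (Example 4), so the parameter sets above have been changed. The other assertions of the dichotomy are proved under the original hypotheses, and Corollaries B and D need no correction.

### Previous work

Itai, Tsuboi and Wakai [ITW] obtained a pregeometry on quasiminimal structures of cardinality at least $\aleph_2$, assuming strong $\aleph_1$-homogeneity. The general results are due to Pillay and Tanović [PT], whose argument is the only one I know for the whole dichotomy.

Later papers treat parts of it. Moconja and Tanović [MT] reprove the ordered case by the same method and develop it further. Krupiński, Tanović and Wagner [KTW] treat minimal structures whose generic type is assumed definable. Vasey [V] proves exchange for closure spaces with enough automorphisms. Haykazyan [H, §2] quotes the results of [PT], including the $\emptyset$-invariance assertion.

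### What is new

**The pregeometry is not transferred to the monster model.** To obtain alternative 1, [PT] extends the pregeometry to $\mathfrak M$, compares the types of independent tuples there by induction, deduces invariance and generic stability, and translates back to strong regularity (Proposition 4.1 and Lemma 3.1). The first of these steps is largely left as an exercise, and it is where the error occurs. We dispense with the whole chain. We transfer only two kinds of first-order statement: that a certain equivalence relation has a large class, and that a small set with $n$ parameters contains at most $n$ points of a fixed sequence.

**One observation gives all the regularity statements.** Lemma 1(a) yields transitivity of $\mathrm{cl}^A$, strong regularity of the heir, and local strong regularity. The coheir constructions in [PT, Propositions 7.2 and 7.3] are not needed. In particular, [PT, Theorem 8] is simply the case $A=\emptyset$ of Lemma 3.

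**The case division is made on exchange.** A failure of exchange directly supplies the formula that defines the order, so there is no separate derivation of exchange from symmetry. The same formula gives the $\aleph_2$ theorem by counting, without the order or transfinite sequences.

Example 4 and the three-point Theorem 5 also appear to be new. They are not used in proving A–D.

Several ingredients are borrowed. The relation $E$, the inclusion order and the majority vote all occur in [PT] (Lemma 6.1, Theorem 7 and Lemma 4.2). Transferring regularity by a defining scheme is in the spirit of [PT, Proposition 7.1] and [KTW, Proposition 1.1]. The count in Corollary B is a classical argument of Sierpiński; compare [V, §2].

## 2. Proof of the dichotomy

If $p$ were realized by $a\in N$, then $\mathrm{Cl}(a)=N$. The hypotheses below all exclude this, so singletons are small and $X\subseteq\mathrm{cl}(X)$. Monotonicity and finite character of $\mathrm{cl}$ are clear. It follows that every element outside $\mathrm{Cl}(X)$ realizes $p|\mathrm{Cl}(X)$.

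Given a definable set $D\subseteq N$ and a formula $\varphi(x,\bar y)$ with $|\bar y|=n$, define an equivalence relation by
$$x\mathrel{E}x'\iff \forall \bar y\in D^n\,\bigl(\varphi(x,\bar y)\leftrightarrow\varphi(x',\bar y)\bigr).$$
Two large sets always meet, so $E$ has at most one large class.

**Lemma 1.** *Suppose $\mathrm{Cl}(F)\ne N$ for every finite $F$.*

*(a) If $D$ is small, and $D,\varphi$ are over a finite set $F$, then $E$ has a large class containing $N\setminus\mathrm{Cl}(F)$.*

*(b) If $p$ is based on $A$, then $\mathrm{cl}^A$ is a closure operator, and hence equals $\mathrm{Cl}^A$.*

*(c) If $p$ is definable, then its heir $q$ is strongly regular.*

*Proof.* (a) The elements outside $\mathrm{Cl}(F)$ have the same type over $\mathrm{Cl}(F)\supseteq F\cup D$, so they are equivalent. Choose $e\notin\mathrm{Cl}(F)$ and $e'\notin\mathrm{Cl}(Fe)$. The class of $e$ is $Fe$-definable and contains $e'$, so it is large.

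(b) Let $a\models p|AX$. We must show that $a$ satisfies each large $\varphi(x,\bar b)$ with $\varphi\in L$ and $\bar b$ in $\mathrm{cl}(AX)$. Finite unions of small sets are small. So $\bar b\in D^n$ for a small $D$ definable over $AF$, where $F\subseteq X$ is finite.

Choose $e\notin\mathrm{Cl}(AF)$. Then $\varphi(e,\bar b)$ holds, and the $E$-class of $e$ is large by (a). Since $a$ and $e$ have the same type over $AF$, non-splitting makes the class of $a$ large too. Hence $a\mathrel E e$, and $\varphi(a,\bar b)$ holds.

(c) Let $p$ be definable over $B\subseteq N$. Then $q$ is $B$-invariant and non-algebraic. Suppose $B\subseteq C\subseteq\mathfrak M$ and $b\not\models q|C$. Take a formula $\theta(y,\bar c)\notin q$ over $C$ satisfied by $b$, and any formula $\varphi(x,y,\bar c)$ over $C$, lengthening $\bar c$ as needed. Let $E_{\bar z}$ be the relation associated with $\theta(y,\bar z)$ and $\varphi(x,y,\bar z)$. By (a), $N$ satisfies:

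> for all $\bar z$, if $\theta(y,\bar z)$ is small, then $E_{\bar z}$ has a large class.

As $p$ is definable, this is a first-order sentence. It therefore holds in $\mathfrak M$, with $q$ in place of $p$. The large class of $E_{\bar c}$ is $\{e:(x\mathrel{E_{\bar c}}e)\in q\}$, which is definable over $B\bar c$. So this class belongs to $q|C$, and membership in it decides $\varphi(x,b,\bar c)$. Thus $q|C\vdash q|Cb$. ∎

If $p$ does not split over $A$ and $C\supseteq A$, then **free tuples over $C$ of the same length have the same type over $C$**. This follows by induction on the length: if $\bar a,\bar a'$ have the same type over $C$ and $\psi$ is over $C$, then $\psi(x,\bar a)$ is large exactly when $\psi(x,\bar a')$ is.

**Lemma 2.** *If $p$ is based on $A$ and $\mathrm{cl}^A$ fails exchange, then alternative 2 holds.*

*Proof.* There are $X,a,b$ with
$$a\in\mathrm{cl}(AXb),\qquad a\notin\mathrm{cl}(AX),\qquad b\notin\mathrm{cl}(AXa).$$
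Shrink $X$ to a minimal finite set satisfying the first condition; the other two conditions persist. By minimality and Lemma 1(b), an enumeration $\bar c$ of $X$ is free over $A$. Put $C=AX$, so that $(a,b)$ is free over $C$.

Choose $\varphi(x,y)$ over $C$ such that $\varphi(N,b)$ is small and contains $a$. Since $a\neq b$, we may assume that $\varphi$ implies $x\ne y$. Write $S_v=\varphi(N,v)$. By non-splitting,
$$\text{if $(u,v)$ is free over $C$, then $u\in S_v$, and $S_u,S_v$ are small.}\tag{1}$$

We claim that $S_a\subsetneq S_b$. Certainly $a\in S_b\setminus S_a$. Suppose $d\in S_a\setminus S_b$. Then $d\in\mathrm{cl}(Ca)$, so $b\notin\mathrm{cl}(Cd)$. As $a$ and $b$ have different types over $Cd$, we get $a\in\mathrm{cl}(Cd)$, and therefore $d\notin\mathrm{cl}(C)$. So $(d,b)$ is free over $C$, and (1) gives $d\in S_b$, a contradiction.

Define $u<v$ to mean $S_u\subsetneq S_v$. This is a $C$-definable strict partial order with $a<b$. Hence every free pair over $C$ is increasing. Moreover, $(\bar c,a,b)$ is free over $A$, and its type over $A$ differs from that of $(\bar c,b,a)$. ∎

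The last lemma needs neither non-splitting nor indiscernibility.

**Lemma 3.** *Suppose $\mathrm{Cl}^A$ is a pregeometry on $N$ with an infinite independent sequence $I=(a_i:i<\omega)$. Then $p$ is definable over $I$, and its heir $q$ is generically stable and strongly regular.*

*Proof.* Let $\varphi(x,\bar y)\in L$, with $|\bar y|=n$. A small set $\varphi(N,\bar b)$ lies in $\mathrm{Cl}^A(\bar b)$, which has dimension at most $n$ by the Steinitz exchange lemma. Thus
$$\text{a small instance of $\varphi$ has at most $n$ solutions in $I$.}\tag{2}$$
The same holds for $\neg\varphi$. So $\varphi(x,\bar b)$ is large exactly when a majority of $a_0,\dots,a_{2n}$ satisfy it. This defines $p$ over $I$. By Lemma 1(c), which applies because the dimension is infinite, $q$ is strongly regular.

Now (2) is a set of first-order sentences over $I$, so it holds in $\mathfrak M$ with "small" meaning "not in $q$". In particular, every formula in $q$ has a solution in $I$.

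We claim that (2) also holds for every Morley sequence $J$ of $q$ over $I$. Otherwise some terms $c_0,\dots,c_n$ of $J$, listed in order, satisfy the following formula $\chi$ over $I$:

> $x_0,\dots,x_n$ are distinct and satisfy a common small instance of $\varphi$.

Since $\chi(c_0,\dots,c_{n-1},x)\in q$, we can replace $c_n$ by an element of $I$ while keeping $\chi$ true. We can then replace $c_{n-1}$ in the same way, and so on. This produces a solution of $\chi$ in $I$, contrary to (2).

One of $\varphi(x,\bar b)$ and $\neg\varphi(x,\bar b)$ is small, and so holds of at most $n$ terms of $J$. Hence $q$ is generically stable. ∎

**Proof of Theorem A.** By Lemma 1(b), $\mathrm{cl}^A=\mathrm{Cl}^A$ is a closure operator. If exchange fails, Lemma 2 gives alternative 2.

Otherwise $\mathrm{cl}^A$ is a pregeometry. It is infinite-dimensional because $p$ is based on $A$, and homogeneous because $N\setminus\mathrm{cl}^A(B)$ is the set of realizations of $p|AB$. Free sequences over $A$ are now the independent sequences. Every permutation of a free tuple is therefore free, and has the same type over $A$. Lemma 3 gives the rest of alternative 1. The two alternatives plainly exclude each other. ∎

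## 3. Proofs of the corollaries

**Proof of Corollary B.** Small sets are countable, so $|\mathrm{Cl}(X)|\le|X|+\aleph_0$.

Suppose $p$ is based on $A$, where $|A|\le\aleph_1$, and that exchange fails. Take $C$ and the sets $S_v$ as in (1). Choose $U\subseteq M\setminus\mathrm{cl}(C)$ of cardinality $\aleph_1$, and then $v\in M\setminus\mathrm{cl}(CU)$. By (1), the countable set $S_v$ contains $U$, which is absurd. So alternative 1 holds for $A$.

Next, $p$ is based on every $A$ of cardinality $\aleph_1$. Indeed, $\mathrm{Cl}(AF)\neq M$ for finite $F$ by cardinality. If $\varphi$ is over $A$ and $\varphi(x,\bar b)\wedge\neg\varphi(x,\bar b')$ is large, then this formula has a solution in $A$, so $\bar b$ and $\bar b'$ have different types over $A$.

Theorem A now shows that $p$ is definable over a countable set, and hence based on that set. Finally, a base of cardinality greater than $\aleph_1$ contains one of cardinality $\aleph_1$, and exchange persists when parameters are added. ∎

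**Proof of Corollary C.** (1) Let a bounded $B\supseteq A$ witness both generic stability and strong regularity. Applying strong regularity one element at a time gives $q|X\vdash q|\mathrm{cl}_q(X)$ for bounded $X\supseteq B$. Hence $\mathrm{Cl}_q(X)=\mathrm{cl}_q(X)\neq\mathfrak M$, so $q$ is based on $A$.

In alternative 2, a Morley sequence $(a_i:i<\omega+\omega)$ over $BC$ would be increasing, and the formula $x<a_\omega$ would violate generic stability. So alternative 1 holds. In particular $q$ is definable, and being $A$-invariant, it is definable over $A$.

(2) For finite $B\subseteq M$, let $p_B$ be the type over $B$ of the elements outside the closure of $B$. These types form a directed system with union $p\in S_1(M)$. By homogeneity and finite character, the given pregeometry is $\mathrm{cl}_p$, and so also $\mathrm{Cl}_p$. Lemma 3, with $A=\emptyset$, gives a generically stable, strongly regular heir $q$. As $q$ extends $p$, the operator $\mathrm{cl}_q$ restricts to $\mathrm{cl}_p$.

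Any type with the stated properties extends each $p_B$, and is definable over $M$ by the proof of (1). It is therefore the heir of $p$. ∎

**Proof of Corollary D.** The type $p$ is not realized in the model $N$, so it is non-isolated. If no coordinate of $\bar b$ realizes $p$, then all its coordinates lie in $D(\mathfrak M)$ for one small $N$-definable set $D$. Given $\varphi(x,\bar y)$ over $N$, Lemma 1(a) provides $e\in N$ with $(x\mathrel E e)\in p$. Thus $p\vdash\varphi(x,\bar b)\leftrightarrow\varphi(e,\bar b)$, so $p$ decides $\varphi(x,\bar b)$. ∎

This completes the proofs of A–D.

## 4. Supplement: which parameters are needed

**Example 4.** Let $M$ be a set with an equivalence relation $\sim$ that has $\aleph_0$ countably infinite classes and one uncountable class $Z$. By quantifier elimination, $M$ is quasiminimal. Let $p$ be its generic type and put $A=M\setminus Z$.

Finite tuples of $M$ with the same type over $A$ are conjugate under a permutation of $Z$. Such a permutation is an automorphism of $M$, so it preserves $p$. Thus $p$ does not split over $A$. Also $\mathrm{cl}^A(X)=A\cup X$. So $p$ is based on $A$, and alternative 1 holds.

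However, $\{b\in M:(x\sim b)\in p\}=Z$ is not $A$-definable. A formula over $A$ cannot distinguish an element of $Z$ from an element of a countable class that avoids its parameters. Hence **$p$ is not definable over $A$**, contrary to [PT, Theorems 4 and 7].

Now add constants for $A$, so that $\mathrm{cl}^A$ is a homogeneous pregeometry, and fix $z\in Z$. A global type inducing this pregeometry must extend $p$, so it contains $x\sim z$. But $z$ is conjugate in $\mathfrak M$ to any $z'$ whose class misses $M$. Such a type cannot be $\emptyset$-invariant, contrary to [PT, Theorem 3(ii)].

The faulty step is [PT, Proposition 4.1(i)]. For the heir $q$ we have $z'\in\mathrm{cl}_q(z)\setminus\mathrm{cl}_q(\emptyset)$ but $z\notin\mathrm{cl}_q(z')$, so exchange fails in $\mathfrak M$.

**Remark.** In alternative 1, definability over $A$ does hold if $N$ is a monster model and $A$ is bounded in it, by invariance. It also holds if $p$ is finitely satisfiable in $A$, as it is for an uncountable $A$ in a quasiminimal structure. To see this, write $\delta(\bar y;a_0,\dots,a_{2n})$ for the majority formula of Lemma 3. The next $2n+1$ terms of $I$ satisfy
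$$\forall\bar y\,\bigl(\delta(\bar y;\bar x)\leftrightarrow\delta(\bar y;a_0,\dots,a_{2n})\bigr).$$
Replace these terms by elements of $A$, starting with the last, as in that lemma.

In general, three points repair the false clause.

**Theorem 5.** *Under the hypotheses of Lemma 3, and in particular in alternative 1 of Theorem A, $p$ is definable over any three independent points $t_1,t_2,t_3$.*

*Proof.* Choose an infinite sequence $I$ such that $\bar t$ followed by $I$ is independent. Let $q$ be the heir of $p$. We use two facts already proved.

- By the proof of Lemma 3, $q$ is definable by majority vote over $I$, and over any infinite Morley sequence over $I$.
- If $q$ is definable over a bounded set $X$, then $\mathrm{cl}_q^X$ is a pregeometry on $\mathfrak M$ by Corollary C(1). It is invariant under $\mathrm{Aut}(\mathfrak M/X)$, and its independent tuples of a given length have one type over $X$.

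It suffices to show that every $\sigma\in\mathrm{Aut}(\mathfrak M/\bar t)$ fixes $q$. Suppose $r=\sigma q\ne q$, and choose $\theta(x,\bar d)\in q\setminus r$. Put $B=\bar t\cup\bar d\cup I\cup\sigma I$. Take a Morley sequence $J$ of $q$ over $B$, and then a Morley sequence $K$ of $r$ over $BJ$, both of length $\omega$.

The terms of $K$ fail $\theta$, so $K\subseteq\mathrm{cl}_q(\bar d)$. By transitivity, $J$ is a Morley sequence of $q$ over $BK$. The situation is therefore symmetric in $(q,I,J)$ and $(r,\sigma I,K)$. Let $u,v$ be the first two terms of $K$.

*Claim. The dimension $k$ of $K$ in $\mathrm{cl}_q^J$ is at most $1$.*

We have $k\le|\bar d|$. Since $K$ is indiscernible over $J$, any $k$ of its terms are independent, and any $k+1$ form a circuit, that is, a minimal dependent set.

Suppose $k\ge2$, and let $(b_2,\dots,b_k)$ be a Morley sequence of $q$ over $BJK$. Then $u,v,b_2,\dots,b_k$ are independent in $\mathrm{cl}_q^J$. In particular, $(u,b_2,\dots,b_k)$ has the same type over $J$ as the first $k$ terms of $K$. So some further point $b_1$ makes $\{u,b_1,\dots,b_k\}$ a circuit.

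We cannot have $b_1\in\mathrm{cl}_q(B)$, since that would give $b_k\in\mathrm{cl}_q(BJub_2\dots b_{k-1})$. Thus every $b_i$ satisfies $\theta$, and so lies in $\mathrm{cl}_r(B)$. Both $u$ and $v$ realize $r|BJ$, and hence, by transitivity, $r|BJb_1\dots b_k$. Therefore $v$, like $u$, belongs to
$$\mathrm{cl}_q(Jb_1\dots b_k)=\mathrm{cl}_q(Jub_2\dots b_k).$$
This contradicts independence and proves the claim.

The sequence $\bar t$ followed by $J$ is independent in $\mathrm{cl}_q^I$, so $\bar t$ is independent in $\mathrm{cl}_q^J$. By the claim, at most one $t_i$ lies in $\mathrm{cl}_q(JK)$. By symmetry, at most one lies in $\mathrm{cl}_r(JK)$. Some $t_i$ therefore realizes both $q|JK$ and $r|JK$, so these types are equal. But then $u\models q|J$ and $v\models q|Ju$, contradicting the claim. ∎

Together with Corollary B, this sharpens the $\aleph_2$ theorem: **a quasiminimal structure of cardinality at least $\aleph_2$ becomes a homogeneous pregeometry, with $\emptyset$-definable generic type, after naming three suitable points.**
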